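# Stable vortex quantum droplets of every topological charge in an annular potential, and the sharp limit of their stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two-dimensional vortex quantum droplets (VQDs) with topological charge $m$ in a Gaussian annular trap of radius $r_0$. Earlier computations found the upper branch of these states to be stable for $m\le12$, and it was claimed to be stable for all charges and traps. We prove that spectrally stable VQDs exist for every $m\ge2$, and that the unrestricted claim is false. For large $r_0$ we find the exact boundary: the upper branch is stable for $m/r_0<v_*$ and, for almost every transverse profile, unstable for $m/r_0>v_*$. The velocity $v_*$ marks the onset of the emission of atoms from the trap, and may exceed the Landau velocity more than twofold. An explicit criterion is proved for finite radii too. It gives stable VQDs up to $m=16$ in a trap used in the earlier computations, and stable VQDs of any charge $m\ge17$ with norm below $12m$ at the same depth and width.

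## 1. Introduction

Quantum droplets are self-bound states of binary Bose-Einstein condensates, in which the Lee-Huang-Yang (LHY) correction balances the mean-field attraction [1–3]. In two dimensions (2D) they can carry vorticity. In free space, stable VQDs were found numerically for $m\le5$, above a threshold norm fitted by $6m^4$ [4].

Ring-shaped traps lower this threshold. Stable vortices with charges of about ten were computed in a radial lattice [5] and in a cubic-quintic medium with a ring potential [6]. The closest work is that of Dong, Fan and Malomed [7], who considered VQDs in a Gaussian annulus. Having checked $m\le12$ numerically, they concluded that the upper branch of solutions is stable for all $m$ and all parameters of the trap. Their analytical support is a one-dimensional (1D) reduction, in which Galilean invariance removes $m$ from the problem. It has remained open whether the 2D problem has stable states for every $m$, and whether anything limits the charge.

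Energy minimization cannot settle these questions, because an annular flow ceases to be a local minimizer above the Landau velocity [8,9]. On the other hand, a negative-energy mode embedded in the continuous spectrum is known to cause instability if a Fermi-golden-rule coefficient does not vanish [10,11]. The same mechanism underlies the ergoregion instability of multiple vortices [12].

In this paper we answer both questions analytically. Theorem 1 gives the sharp stability boundary for rings of large radius; the nonvanishing of the radiation coefficient is proved, not assumed. Theorem 2 gives explicit stability conditions at a finite radius. The stability proofs treat each azimuthal harmonic in its own rotating frame. We also borrow the large-radius reduction used for free-space vortices by Mizumachi [13], the application of Pontryagin's theorem to linearized Schrödinger equations [14], and eigenvalue bounds of the Temple-Kato type [15].

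## 2. The theoretical model

As in Ref. [7], the symmetric condensate obeys

$$i\Psi_t=-\tfrac12\nabla^2\Psi+U(r-r_0)\Psi+g(|\Psi|^2)\Psi,\qquad g(n)=n\ln n,\quad U(x)=-pe^{-x^2/d^2}.\tag{1}$$

It conserves the norm $N=\iint|\Psi|^2$ and the energy $E=\iint[\frac12|\nabla\Psi|^2+U|\Psi|^2+G(|\Psi|^2)]$, where $G(n)=\frac12n^2(\ln n-\frac12)$. VQDs are solutions $\Psi=f(r)e^{im\theta-i\mu t}$ with a positive decaying profile:

$$H_mf+g(f^2)f=\mu f,\qquad H_\ell=-\tfrac12\left(\partial_r^2+r^{-1}\partial_r\right)+\frac{\ell^2}{2r^2}+U.\tag{2}$$

We take $m\ge2$ and $\mu<-1/e=\min g$. This range of $\mu$ contains all the profiles displayed in Ref. [7]. We use the notation

$$x=r-r_0,\quad\rho=r_0/r,\quad v=m/r_0,\quad K=v^2/2,\quad\nu=|\mu|+K,\quad y_+=\max(y,0).$$

Thus $v$ is the flow velocity and $K$ is the rotational energy per atom. Radial scalar products are taken with the measure $(r/r_0)\,dr$. With $W=f^2(1+\ln f^2)$, define

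$$L_-=H_m-\mu+g(f^2),\qquad L_+=L_-+2W.$$

Since $L_-f=0$ and $f>0$, we have $L_-\ge0$. The *upper branch* consists of the largest solutions of Eq. (2), provided by the next lemma.

**Lemma 1.** *Suppose that Eq. (2) has a nonzero, nonnegative, decaying subsolution, or that $E-\mu N<0$ for some state of charge $m$. Then Eq. (2) has a pointwise largest solution $f$. It increases with $\mu$, and it satisfies $L_+\ge0$ and $\max f^2\ge1/e$. For large $r_0$, bounded $v$, and $\mu\le\mu_0<-1/e$, there are uniform constants $C,\delta>0$ such that*

$$f\le C\min(1,\rho^{-2})\,e^{-\delta|x|/2},\qquad f\le C\rho^m\ \text{ for } r\ge r_0.\tag{3}$$

*Proof.* The function $G(n)+n/e$ is nonnegative and superlinear, and $U$ decays. Hence $E-\mu N$ attains its minimum among states of charge $m$. If the minimum is negative, it yields a positive solution.

Let $g(A^2)=p$ and $\delta^2=|\mu_0|-1/e$, and choose $X$ so that $|U|\le\delta^2/2$ for $|x|\ge X$. Define $\bar f=A$ for $|x|\le X$, and continue it by the modified Bessel functions

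$$\bar f=A\frac{K_m(\delta r)}{K_m(\delta(r_0+X))}\quad(x>X),\qquad\bar f=A\frac{I_2(\delta r)}{I_2(\delta(r_0-X))}\quad(x<-X).$$

Since $U+g-\mu\ge\delta^2/2$ for $|x|\ge X$, $\bar f$ is a supersolution. By the maximum principle it lies above every decaying subsolution. Monotone iteration from $\bar f$ [16] therefore converges to a solution lying above all of them. A solution is a subsolution for larger $\mu$, which gives the monotonicity. The bounds (3) follow from $-K_m'(y)/K_m(y)\ge\max(1,m/y)$ and $I_2(y)\asymp y^2e^y(1+y)^{-5/2}$.

If $L_+\ge0$ failed, $L_+$ would have a negative Dirichlet eigenvalue on a compact interval, with eigenfunction $\chi\ge0$. Then $f+\eta\chi$ would be a larger subsolution for small $\eta>0$, which is impossible. Finally, $\langle f,L_+f\rangle\ge0$ forces $W\ge0$ somewhere, so $\max f^2\ge1/e$. ∎

To study stability, add to $f$ the perturbation $u(r)e^{ik\theta-i\omega t}+w^*(r)e^{-ik\theta+i\omega^*t}$. By symmetry we may take $k\ge0$. The vector $z=(u,w)$ obeys the Bogoliubov-de Gennes equations

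$$\mathcal H_kz=\omega\sigma_3z,\qquad\mathcal H_k=\begin{pmatrix}H_{m+k}-\mu+g+W&W\\W&H_{m-k}-\mu+g+W\end{pmatrix},\tag{4}$$

with $\sigma_3=\mathrm{diag}(1,-1)$ and $g=g(f^2)$. The essential spectrum is real and occupies $|\omega|\ge|\mu|$. As in Ref. [7], a VQD is called *stable* if all eigenvalues $\omega$ are real. Otherwise there is an exponentially growing mode.

Put $q=k/r_0$, $j_\pm=vq\pm q^2/2$, $a=(u+w)/\sqrt2$ and $b=(u-w)/\sqrt2$. Let $\Sigma(z)=\|u\|^2-\|w\|^2=2\,\mathrm{Re}\langle a,b\rangle$. For real $s$, the energy of the harmonic in a frame rotating with frequency $s/k$ is

$$\begin{aligned}Q_{k,s}(z)&=\langle z,\mathcal H_kz\rangle-s\Sigma(z)\\&=\langle a,L_+a\rangle+\langle b,L_-b\rangle+\langle u,(j_+\rho^2-s)u\rangle+\langle w,(s-j_-\rho^2)w\rangle.\end{aligned}\tag{5}$$

The second line holds when $\rho z$ is square integrable. Such $z$ are dense in the form domain.

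**Lemma 2.** *An upper-branch VQD is stable if, for each $0<k<2m$, there is a real $s$ such that $Q_{k,s}\ge0$.*

*Proof.* For $k=0$ and $k\ge2m$ one has $j_-\le0\le j_+$, so $Q_{k,0}\ge0$ automatically. Suppose that $\omega$ is a nonreal eigenvalue. Since $\langle z,\mathcal H_kz\rangle=\omega\Sigma(z)$ is real, both sides vanish, and $Q_{k,s}(z)=0$. A null vector of a nonnegative form lies in its kernel. Hence $\omega=s$, a contradiction. ∎

## 3. The quasi-one-dimensional limit (annular trap of large radius): the stability boundary

Fix $p$ and $d$. Consider a sequence of upper-branch VQDs such that $r_0\to\infty$, while $v$ and $\mu$ converge, with $\lim\mu<-1/e$. We denote the limits by the same letters. By Lemma 1, after passing to a subsequence, $f(r_0+x)$ converges to a positive solution of

$$-\tfrac12F''+UF+g(F^2)F=-\nu F,\qquad x\in\mathbb R.\tag{6}$$

We call this a *wide-ring sequence*. In 1D expressions, $g$ and $W$ are evaluated at $F$. The limit operators are

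$$\mathcal L_-=-\tfrac12\partial_x^2+U+\nu+g\ge0,\qquad\mathcal L_+=\mathcal L_-+2W\ge0.$$

Write $\bar W=\int WF^2dx/\int F^2dx$, which is nonnegative because $\mathcal L_+\ge0$.

In the frame moving with the flow, Eq. (4) formally becomes

$$Pa=\Omega b,\quad Mb=\Omega a,\qquad P=\mathcal L_++q^2/2,\quad M=\mathcal L_-+q^2/2,\tag{7}$$

where $\Omega=\omega-vq$. Its energy and its lowest frequency are

$$\mathcal Q_q(Z)=\langle a,Pa\rangle+\langle b,Mb\rangle,\qquad\varepsilon(q)=\inf_Z\frac{\mathcal Q_q(Z)}{|\Sigma(Z)|}.$$

Define the critical velocity

$$\boxed{v_*=\min_{q\ge0}\,[\kappa(q)-q],\qquad\kappa(q)=\sqrt{2\nu+q^2+2\varepsilon(q)}.}\tag{8}$$

Since $\nu=|\mu|+v^2/2$, the inequality $v<v_*$ is equivalent to

$$h(q)\equiv vq-\varepsilon(q)-|\mu|<0\quad\text{for all }q\ge0.\tag{9}$$

Physically, Eq. (9) says that creating a counter-propagating excitation does not release enough energy to eject an atom from the trap.

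**Theorem 1.** *For any wide-ring sequence:*

*(a) if $v<v_*$, the VQDs are stable for all sufficiently large $r_0$;*

*(b) if $v>v_*$ and $\mathcal L_+>0$, they are unstable for all sufficiently large $r_0$;*

*(c) $\sqrt\nu<v_*\le\sqrt{\nu+\bar W}$.*

The condition $\mathcal L_+>0$ holds for almost every $\nu$, see Lemma 5 below.

### 3.1. Two preliminary facts

**Lemma 3.** *The function $\varepsilon$ is continuous. The difference $\varepsilon(q)-q^2/2$ is nondecreasing, and positive for $q>0$. Moreover,*

$$\varepsilon(q)\le q\sqrt{\bar W+q^2/4}\le\bar W+q^2/2.\tag{10}$$

*Wherever $q>0$ and $\varepsilon<\nu+q^2/2$, the frequencies $\pm\varepsilon$ are simple isolated eigenvalues of Eq. (7). They and their eigenvectors are analytic in $q$.*

*Proof.* Monotonicity and $\varepsilon\ge q^2/2$ follow from $\|Z\|^2\ge|\Sigma(Z)|$. Trial functions with $a$ and $b$ proportional to $F$ give (10). As an infimum of affine functions of $q^2$, $\varepsilon$ is concave in $q^2$. Together with (10), this gives continuity.

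For $q>0$ we have $\varepsilon^{-1}=\|P^{-1/2}M^{-1/2}\|$. Thus $\varepsilon^{-2}$ is the spectral radius of $M^{-1}P^{-1}$, which is similar to a positive self-adjoint operator. The essential spectrum of this operator ends at $(\nu+q^2/2)^{-2}$, and its integral kernel is positive. The Perron-Frobenius argument and analytic perturbation theory [17] give the last assertion.

If $\varepsilon=q^2/2$ for some $q>0$, the infimum is attained at $a=\pm b$, with $\mathcal L_+a=\mathcal L_-a=0$. Then $WF\equiv0$, which is false. ∎

Part (c) follows at once from Lemma 3 and the identity $\min_{q\ge0}(\sqrt{2y+2q^2}-q)=\sqrt y$.

Let $\|z\|_*^2$ be the form $Q_{k,s}$ with the terms $U$, $g$ and $W$ deleted.

**Lemma 4.** *Along a wide-ring sequence, let $q$ and $s$ converge, with $|s|<|\mu|$ in the limit. Suppose that $\|z\|_*=1$ and $\limsup Q_{k,s}(z)\le0$. Then a subsequence of $z(r_0+x)$ converges locally uniformly to some $Z\in H^1(\mathbb R)$, such that $Z\ne0$ and*

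$$\mathcal Q_q(Z)+(vq-s)\Sigma(Z)\le0.\tag{11}$$

*Proof.* The norm $\|z\|_*$ controls $\|z\|$ and $\|z'\|$ uniformly, which gives the limit $Z$. By (3), the deleted terms are uniformly small at large $|x|$, so their contribution converges to its value on $Z$. This value is at most $-1$, hence $Z\neq0$. Weak lower semicontinuity of the remaining terms gives (11). ∎

### 3.2. Stability for $v<v_*$

If part (a) fails, there is a subsequence with an unstable harmonic $0<k<2m$ such that $k/r_0$ converges.

*Case 1: the limit $q$ is positive.* By (9), the intervals $(vq-\varepsilon,vq+\varepsilon)$ and $(-|\mu|,|\mu|)$ overlap. Choose $s$ in both. The left side of (11) is then at least $(1-|vq-s|/\varepsilon)\mathcal Q_q(Z)>0$. By Lemma 4, $Q_{k,s}\ge0$ for large $r_0$, which excludes the instability as in Lemma 2.

*Case 2: $q=k/r_0\to0$.* Let $\varphi_-=f/\|f\|$. If $\mathcal L_+$ has a kernel, the lowest eigenvalue of $L_+$ is nonnegative and tends to zero; let $\varphi_+$ be its positive normalized eigenfunction. The barriers of Lemma 1 give the first bound (3) for $\varphi_\pm$. Therefore $\varphi_\pm$ converge to the positive zero modes of $\mathcal L_\pm$, and $\|(\rho^2-1)\varphi_\pm\|\to0$. Put

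$$\beta=\frac{\langle\varphi_+,\rho^2\varphi_-\rangle}{\langle\varphi_+,\varphi_-\rangle}\to1,\qquad s=vq\beta.\tag{12}$$

If $\mathcal L_+>0$, omit $\varphi_+$ and take $\beta=1$.

Split $z=z_0+z_\perp$ orthogonally, with $z_0$ in the span of $(a,b)=(\varphi_+,0)$ and $(0,\varphi_-)$. The last two terms of (5) correspond to the operator $\frac12q^2\rho^2+vq(\rho^2-\beta)\sigma_3$, and $\sigma_3$ swaps $a$ and $b$. By the choice of $\beta$, for large $r_0$,

$$Q_{k,s}(z_0)\ge\tfrac14q^2\|z_0\|^2,\qquad|Q_{k,s}(z_0,z_\perp)|\le o(q)\,\|z_0\|\,\|z_\perp\|.$$

Also $Q_{k,s}(z_\perp)\ge c_0\|z_\perp\|^2$ with a uniform $c_0>0$. Otherwise Lemma 4 would give a nonzero element of the kernel of $\mathcal L_+\oplus\mathcal L_-$ that is orthogonal to this kernel. The three estimates imply $Q_{k,s}\ge0$. This proves (a). ∎

### 3.3. Instability for $v>v_*$

We first select a negative-energy 1D mode with a nonzero tail. We then show that it cannot correspond to a real eigenvalue of the 2D problem.

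*Step 1: the radiation coefficient.* Here $h(0)<0$, and $h$ is positive somewhere. By Lemma 3, $h$ decreases for $q\ge v$. Hence $q_0=\inf\{q:h(q)>0\}$ lies in $(0,v)$, and $h(q_0)=0$. In particular,

$$\varepsilon(q_0)-q_0^2/2=vq_0-q_0^2/2-|\mu|<\nu.$$

So the last assertion of Lemma 3 applies on an interval $(0,q_1)$ with $q_0<q_1<v$. On this interval,

$$\kappa(q)^2<4\nu+2v^2<4\kappa_0^2,\qquad\kappa_0\equiv\sqrt{2\nu}.$$

Let $Z=(Z_1,Z_2)$ be the $(u,w)$ components of the real normalized mode with $\Omega=-\varepsilon$. With $\mathcal A=(\mathcal L_++\mathcal L_-)/2>0$, it satisfies

$$(\mathcal A+q^2/2+\varepsilon)Z_1=-WZ_2.\tag{13}$$

Let $J_q$ be the Jost solution of the homogeneous equation (13), with $J_q\sim e^{\kappa x}$ as $x\to-\infty$. The function $J_qe^{-\kappa x}$ is bounded and analytic in $\kappa$. Since $F\sim C_Fe^{-\kappa_0x}$ at $+\infty$, and similarly at $-\infty$, we have $W=O((1+|x|)e^{-2\kappa_0|x|})$. Therefore

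$$I(q)=\int J_qWZ_2\,dx$$

is analytic on $(0,q_1)$.

As $q\to0$, $\mathcal Q_q(Z)\le\varepsilon\to0$. Since $\mathcal L_+>0$, it follows that $a\to0$ and $b\to\pm F/\|F\|$ in $L^2$. Using $WF=\mathcal AF$ and $\mathcal AJ_0=0$, we get

$$\sqrt2\,\|F\|\,|I(q)|\to\left|\int J_0\,\mathcal AF\,dx\right|=\tfrac12\left|\,[J_0'F-J_0F']_{-\infty}^{\infty}\right|=\kappa_0C_F|J_\infty|.$$

Here $J_0\sim J_\infty e^{\kappa_0x}$ at $+\infty$, and $J_\infty\ne0$ because $\mathcal A$ has no kernel. Thus the zeros of $I$ in $(0,q_1)$ are isolated.

The open set $\{h>0\}$ accumulates at $q_0$. We can therefore fix $q$ near $q_0$ with $h(q)>0$ and $I(q)\ne0$. We also fix $s$ slightly below $|\mu|$. Then $vq-s$ is slightly above $\varepsilon(q)$. By taking $q$ and $s$ close enough to $q_0$ and $|\mu|$, we ensure that $\pm\varepsilon(q)$ are the only frequencies of Eq. (7) with $|\Omega|\le vq-s$.

*Step 2: an eigenvalue of nonpositive energy.* Choose integers $k$ with $k/r_0\to q$. On $Z$, the left side of (11) equals $(\varepsilon-vq+s)|\Sigma(Z)|<0$. Cutting off $Z$ shows that $Q_{k,s}$ takes negative values for large $r_0$. It has finitely many negative squares, because the essential spectrum of $\mathcal H_k-s\sigma_3$ starts at $|\mu|-s>0$.

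Pontryagin's theorem [14,18] states that a bounded self-adjoint operator in a Pontryagin space with at least one negative square has an eigenvector $z$ with $[z,z]\le0$. If $\mathcal H_k-s\sigma_3$ is invertible, apply the theorem to the injective operator $(\mathcal H_k-s\sigma_3)^{-1}\sigma_3$ on the form domain, with $[z,z]=Q_{k,s}(z)$. Otherwise take $z$ in the kernel. In both cases Eq. (4) has an eigenpair $(\omega,z)$ with $Q_{k,s}(z)\le0$.

Suppose that $\omega$ is real along a subsequence. Lemma 4 gives a nonzero limit $\tilde Z$ of $z$. Testing Eq. (4) against a fixed function that is not orthogonal to $\sigma_3\tilde Z$ shows that $\omega$ converges. Thus $\tilde Z$ solves Eq. (7) with a real $\Omega$, and $\Omega\Sigma(\tilde Z)=\mathcal Q_q(\tilde Z)>0$. Inequality (11) then forces $-(vq-s)\le\Omega<0$. Hence $\tilde Z$ is a multiple of $Z$, and

$$\omega+\mu\to h(q)>0.$$

*Step 3: exclusion of the embedded eigenvalue.* Put $\ell=m+k$, $\varkappa^2=2(\omega+\mu)$ and $y=\rho^{-1/2}u$. The first equation of (4) reads

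$$y''-\left(\frac{\ell^2-1/4}{r^2}-\varkappa^2\right)y=S,\qquad S=2\rho^{-1/2}\,[(U+g+W)u+Ww].\tag{14}$$

For $r\ge r_0$, $u$ and $w$ are uniformly bounded. We have $|g|+|W|\le Cf^{2\vartheta}\le C\rho^{2\vartheta m}$ for any fixed $\vartheta<1$. The Gaussian $U$ obeys the same bound, because $\rho^{r_0}\ge e^{-x}$. Since $q<v$, we can choose $\vartheta$ so that

$$|S|\le C\rho^{\ell+\alpha r_0}\qquad(r\ge r_0)$$

for some fixed $\alpha>0$.

Let $\mathcal G(r,r')$ solve the homogeneous equation (14) in $r'$, with $\mathcal G=0$ and $\partial_{r'}\mathcal G=1$ at $r'=r$. The quantity $\mathcal E=(\partial_{r'}\mathcal G)^2+(\varkappa^2+\ell^2/r'^2)\mathcal G^2$ satisfies $\partial_{r'}\mathcal E\le(2\ell/r')\mathcal E$. Therefore $|\mathcal G|\le\varkappa^{-1}(r'/r)^\ell$ for $r'\ge r$.

The homogeneous equation is Bessel's equation, and has no nonzero solution that is square integrable at infinity. Consequently,

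$$y(r)=\int_r^\infty\mathcal G(r,r')S(r')\,dr',\qquad|y(r)|\le C\rho^\ell\int_{r_0}^\infty(r_0/r')^{\alpha r_0}dr'\le C'\rho^\ell,$$

with $C'$ independent of $r_0$. In the limit, $|Z_1(x)|\le Ce^{-(v+q)x}$ for $x\ge0$. By (13) and $v+q<2\kappa_0$, the same bound holds for $Z_1''$, and hence for $Z_1'$.

But $h(q)>0$ means $v+q>\kappa(q)$. Multiplying (13) by $J_q$ and integrating by parts now leaves no boundary term, so $I(q)=0$. This contradicts Step 1. Hence $\omega$ is nonreal for all large $r_0$, which proves (b). ∎

### 3.4. Consequences

The proof of Lemma 1 applies to Eq. (6) as well. Denote its largest solution by $F_\nu$.

**Lemma 5.** *For almost every $\nu>1/e$ at which $F_\nu$ exists, $\mathcal L_+>0$ at $F_\nu$. For such $\nu$, whenever $r_0\to\infty$, $m/r_0\to v$ and $\mu\to v^2/2-\nu<-1/e$, upper-branch VQDs exist for large $r_0$ and converge to $F_\nu$.*

*Proof.* The monotone function $\int F_\nu\,dx$ is differentiable almost everywhere. Take an interior point of differentiability. There $F_{\nu'}\to F_\nu$ uniformly as $\nu'\to\nu$, by equicontinuity. For $\nu'<\nu$, the difference $\Delta=F_{\nu'}-F_\nu\ge0$ solves $(\mathcal L_++o(1))\Delta=(\nu-\nu')F_{\nu'}$. A zero mode $\chi>0$ of $\mathcal L_+$ would give

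$$(\nu-\nu')\langle\chi,F_{\nu'}\rangle=o(1)\int\Delta\,dx=o(\nu-\nu'),$$

which is impossible.

Next, take $\nu'>\nu$ close to $\nu$, and substitute $(F_{\nu'}-\eta)_+$ in Eq. (6). On its compact support the residual is $-(\nu'-\nu)F_{\nu'}-\eta(U+\nu+g+2W)$, with $g+2W$ evaluated at an intermediate amplitude. The last bracket is positive in the tails, and elsewhere the first term dominates for small $\eta>0$. So this function is a strict subsolution of Eq. (6), and hence a subsolution of Eq. (2) for large $r_0$.

Lemma 1 gives existence, and any limit satisfies $F_{\nu'}\le F\le F_\nu$. Now let $\nu'\to\nu$. ∎

The inequality $K\le|\mu|$ is equivalent to $v\le\sqrt\nu$. Since $|\mu|\le p+1/e$ for every solution, parts (a) and (c) and a compactness argument give a simple rule.

**Corollary 1.** *For any $p$, $d$ and $\mu_0<-1/e$, there is $R$ such that every upper-branch VQD with $r_0>R$, $\mu\le\mu_0$ and $m^2/(2r_0^2)\le|\mu|$ is stable.*

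The rule includes the turning point of the branch. In the opposite direction, part (b) applies whenever $K>|\mu|+\bar W$ and $\mathcal L_+>0$.

## 4. Results for traps of finite radius

Assume that $pd^2\ge1$ and $r_0\ge3d$. Define $\lambda\ge1$, $D$ and $c$ by

$$\lambda(\lambda+1)=2pd^2,\qquad D=\frac{(\lambda-1)^2}{2d^2}+\frac{pd}{r_0},\qquad c=0.57.$$

**Theorem 2.** *Consider an upper-branch VQD. Suppose that a number $\gamma$ satisfies*

$$2e^{-2}<\gamma\le|\mu|-c-(D-K)_+,$$

*and that*

$$\xi\equiv\left[\left(r_0\sqrt{\gamma/2}-\sqrt3\right)\sqrt{1-2e^{-2}/\gamma}\right]^{-1}\in(0,\tfrac15],\qquad(1+6\xi)K\le|\mu|-c,\qquad6\xi K\le\gamma.\tag{15}$$

*Then the VQD is stable. If also $\langle f,H_mf\rangle\ge\mu\|f\|^2$, then $N\le16.6\,r_0/\sqrt\gamma$.*

### 4.1. Proof of Theorem 2

*Step 1: functions vanishing at $r_0$.* We claim that on such functions

$$H_0\ge-D\min(1,\rho^2).\tag{16}$$

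For any real $\zeta(r)$, expanding $|y'+\zeta y|^2\ge0$ gives $\|y'\|^2\ge\langle y,[(r\zeta)'/r-\zeta^2]y\rangle$ for test functions supported away from $0$ and $r_0$. Put $\kappa_1=(\lambda-1)/d$ and

$$Y=d^{-1}[\lambda\tanh(x/d)-\coth(x/d)].$$

Then $Y'>0$, and $Y\ge-\kappa_1$ for $x<0$. Since $\mathrm{sech}^2y\ge e^{-y^2}$,

$$Y'-Y^2=2p\,\mathrm{sech}^2(x/d)-\kappa_1^2\ge2|U|-\kappa_1^2.$$

For $r<r_0$ take $\zeta=Y/\rho$, and for $r>r_0$ take $\zeta=\rho Y$. These choices give, respectively,

$$H_0\ge-\frac{\kappa_1^2}2-\frac{\kappa_1+|xU|}{r_0},\qquad H_0\ge-\rho^2\left[\frac{\kappa_1^2}2+\left(\frac{2x}{r_0}+\frac{x^2}{r_0^2}\right)|U|\right].$$

Now $\kappa_1\le pd/2$, $|xU|\le0.43pd$ and $x^2|U|\le0.37pd^2$. With $r_0\ge3d$, (16) follows. It implies that, for any constant $\alpha\ge0$,

$$H_0+\alpha\rho^2\ge-(D-\alpha)_++\alpha(\rho^2-1)_+\quad\text{on functions vanishing at }r_0.\tag{17}$$

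*Step 2: localization of the zero modes.* We have $g\ge-1/e$ and $g+2W\ge-3e^{-5/3}>-c$. So both $L_\pm$ lie above $B=H_m-\mu-c$. By (17),

$$B\ge\gamma+K(\rho^2-1)_+\quad\text{on functions vanishing at }r_0.\tag{18}$$

Consider $L_-+2\min(W,0)+2\tau W_+$. It equals $L_+\ge0$ at $\tau=1$, and has a negative expectation on $f$ at $\tau=0$. For some intermediate $\tau$ its lowest eigenvalue is zero; call that operator $\tilde L_+$. Since $W\ge-e^{-2}$,

$$B\le\tilde L_+\le L_+,\qquad\tilde L_+\ge L_--2e^{-2}.$$

Let $\varphi_+$ and $\varphi_-$ be the positive normalized zero modes of $\tilde L_+$ and $L_-$.

If $L\varphi=0$, then $\langle\chi\varphi,L\chi\varphi\rangle=\frac12\|\chi'\varphi\|^2$ for bounded Lipschitz $\chi$. Take $\chi=\min(\rho^2-1,\Lambda)$ with $\Lambda>0$. It vanishes at $r_0$, and $\frac12\chi'^2\le2(1+\chi)^3/r_0^2$. Because $K\ge2/r_0^2$, the cubic term is absorbed by the last term of (18). Thus $y=\|\chi\varphi_\pm\|$ obeys

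$$\gamma y^2\le2r_0^{-2}(1+3y+3y^2)\le2r_0^{-2}(1+\sqrt3\,y)^2.$$

Letting $\Lambda\to\infty$ gives $\|(\rho^2-1)\varphi_\pm\|\le(r_0\sqrt{\gamma/2}-\sqrt3)^{-1}$.

Vanishing at $r_0$ is one linear condition. By (18) and the min-max principle, $L_-\ge\gamma$ on the orthogonal complement of $\varphi_-$. With $\varpi=\langle\varphi_+,\varphi_-\rangle$, we get

$$\gamma(1-\varpi^2)\le\langle\varphi_+,L_-\varphi_+\rangle\le2e^{-2}.$$

Define $\beta$ by the quotient in (12). Then $(\rho^2-\beta)\varphi_\pm$ is the image of $(\rho^2-1)\varphi_\pm$ under an oblique projection of norm $1/\varpi$. Altogether,

$$\|(\rho^2-1)\varphi_\pm\|\le\xi,\qquad\|(\rho^2-\beta)\varphi_\pm\|\le\xi,\qquad|\beta-1|\le\xi.\tag{19}$$

*Step 3: positivity.* Fix $0<k<2m$, so that $0<j_-\le\min(K,vq)$. Put

$$\eta=\frac{2\xi j_-^2}{3K},\qquad j=j_-+\eta,\qquad s=j\beta.$$

Then $\eta\le q^2/2$, so $j+\eta\le j_+$. By (5), $Q_{k,s}$ is bounded below by the form of

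$$T=(\tilde L_+\oplus L_-)+\eta\rho^2+j(\rho^2-\beta)\sigma_3,$$

where the direct sum refers to $(a,b)$.

Suppose that $u(r_0)=w(r_0)=0$. Replace $\tilde L_+$ and $L_-$ by $B$. Apply (17) to $u$ with $\alpha=K+j+\eta$, and to $w$ with $\alpha=K-j_-$. Using $|s-j|\le j\xi$, $j\le(1+2\xi/3)K$ and (15), we find

$$T\ge\min(|\mu|-c-j,\gamma)-j\xi\ge4\xi K\equiv\Gamma$$

on this subspace of codimension two. So the spectral subspace of $T$ below $\Gamma$ has dimension at most two.

Now let $z_0$ be a unit vector in the plane spanned by $(\varphi_+,0)$ and $(0,\varphi_-)$. The vector $(\rho^2-\beta)\sigma_3z_0$ is orthogonal to this plane. By (19), the compression of $T$ to the plane has eigenvalues $t_1,t_2\in[0.8\eta,1.2\eta]$. Since $1.2\eta\le0.8\xi K$,

$$t_i(\Gamma-t_i)\ge0.8\eta\cdot3.2\xi K>1.7\,\xi^2j_-^2.$$

The component of $Tz_0$ orthogonal to the plane has squared norm at most

$$(j+\eta)^2\xi^2\le(1+4\xi/3)^2\xi^2j_-^2<1.61\,\xi^2j_-^2.$$

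Therefore $\|(T-\Gamma/2)z_0\|<\Gamma/2$ for every such $z_0$. By the spectral theorem, $T$ has at least two eigenvalues in $(0,\Gamma)$. These exhaust its spectrum below $\Gamma$, so $T>0$. Lemma 2 gives the stability.

*Step 4: the norm.* Let $n=f^2$. The identity of Step 2, with a truncation of $\chi=x$, gives $\iint x^2n\le N/(2\gamma)$. The extra hypothesis and Eq. (2) give $\iint ng(n)\le0$. As $g(n)\ge n-1$, it follows that $\iint n^2\le N$. Put $X^2=5/(2\gamma)$, so that $X<r_0$ by (15). The Cauchy-Schwarz inequality yields

$$\tfrac45N\le\iint n\,(1-x^2/X^2)_+\le\left(N\cdot2\pi r_0\cdot\tfrac{16}{15}X\right)^{1/2}.$$

Hence $N\le\frac{10\pi}3r_0X<16.6\,r_0/\sqrt\gamma$. ∎

### 4.2. Application to the traps of Ref. [7]

Let $pd^2=4$, so that $\lambda=(\sqrt{33}-1)/2$. Comparison with the $\mathrm{sech}^2$ well gives

$$-\tfrac12\partial_x^2+U\ge-\lambda^2/(2d^2)>-2.814/d^2.\tag{20}$$

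For $r_0\ge4\pi d$, use the trial profile $e^{-1/8}\big(e^{-9x^2/(8d^2)}-e^{-81/2}\big)_+$. Apart from negligible truncation errors, its energies per atom are:

- radial kinetic, $9/(16d^2)$;
- potential, $-12/(\sqrt{13}\,d^2)$;
- rotational, at most $1.002K$;
- nonlinear, $-e^{-1/4}/\sqrt8$.

Thus

$$\langle H_m\rangle\le1.002K-2.765/d^2,\qquad E/N\le\langle H_m\rangle-0.275.\tag{21}$$

**Corollary 2.** *(i) Let $p=4$, $d=1$, $r_0\ge4\pi$ and $2\le m\le1.3r_0$. The upper branch exists for $K-3.03\le\mu<-1/e$. All its members with $\mu\le K-3$ are stable, and have $N<15.4r_0$.*

*(ii) For any $r_0>0$ and $m\ge2$, the trap with $p=4/d^2$ and sufficiently small $d$ holds a stable VQD of charge $m$ with $N\le16.6\,r_0d$.*

*(iii) Let $p=4$ and $d=1$. For almost every $\nu\in[3,3.03]$, the upper-branch VQDs with $m=12l$, $r_0=2\pi l$ and $\mu=K-\nu$ are unstable for all large integers $l$.*

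*Proof.* (i) Here $K\le0.845$, and existence follows from (21) and Lemma 1. We have $D\le1.26$ and $\nu\ge3$, so $\gamma=1.17$ is admissible, and it gives $\xi<0.145$. Conditions (15) hold because $(2+6\xi)K\le2.426<\nu-c$ and $6\xi K<0.74$. For the norm, substitute $f=\rho^{1/2}y$ and use (19) and (20):

$$\frac{\langle f,H_mf\rangle}{\|f\|^2}\ge-2.814+\left(K-\frac1{8r_0^2}\right)(1-\xi)>K-3\ge\mu.$$

(ii) Take $\mu$ equal to the lowest eigenvalue of $H_m$. A small multiple of its eigenfunction has $E-\mu N<0$, so the upper-branch state exists. By (21), $|\mu|\ge2.7/d^2$ for small $d$, while $D<0.95/d^2$. Theorem 2 applies with $\gamma=1/d^2$ and $\xi=O(d)$.

(iii) The same trial profile shows that $F_\nu$ exists for $1/e<\nu\le3.03$. We have $W\le2g+1$. By (6) and (20), the average of $g$ with weight $F^2$ is at most $2.814-\nu$. For $\nu\ge3$ this gives $\bar W\le0.628$ and $\nu+\bar W\le3.628$. By Theorem 1(c),

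$$1.73<v_*<1.905<6/\pi=m/r_0.$$

Lemma 5 and Theorem 1(b) complete the proof. ∎

At $r_0=4\pi$, one of the radii used in Ref. [7], part (i) gives stable VQDs up to $m=16$ with $N<194$. The free-space fit [4], extrapolated to $m=16$, is about $4\times10^5$. For any $m\ge17$, the choice $r_0=m/1.3$ gives a stable VQD with $N<12m$.

For these profiles, (10) bounds the Landau velocity $\inf_q\varepsilon(q)/q$ by $\sqrt{\bar W}<0.8$. The stability of wide rings thus extends to more than twice the Landau velocity.

Part (iii) uses the same depth, width and ratio $m/r_0$ as the state with $m=12$, $r_0=2\pi$ in Ref. [7], but it does not decide the case $l=1$. The 1D reduction of Ref. [7] cannot detect this instability, because it omits the unbound radial states. The emitted atoms must also cross a wide centrifugal barrier, so we expect the growth rate to be very small. We have not estimated it.

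## 5. Conclusion

We have proved that an annular potential supports stable VQDs of every charge $m\ge2$. Their norm can be kept linear in $m$ at a fixed depth and width of the trap, and made arbitrarily small in a tight trap of any given radius.

The upper branch is nevertheless not always stable, although its norm increases with $\mu$ as the anti-Vakhitov-Kolokolov criterion requires. For large radii it is stable below the velocity $v_*$ of Eq. (8), and generically unstable above it. In particular, it is stable whenever the rotational energy per atom does not exceed the binding energy $|\mu|$.

The results concern spectral stability in the single-field model (1), with $\mu<-1/e$. They do not address perturbations that break the symmetry between the two components, or nonlinear stability, which for vortices need not follow from spectral stability [19].
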